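\documentclass[a4paper, 11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=30truemm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\zero}{\boldsymbol{0}}
\DeclareMathOperator{\dom}{dom}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short proof of maximal well-posedness for delay differential equations via $C^1$-prolongations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Nishiguchi's theorem on the maximal well-posedness
of retarded functional differential equations whose history space is a linear topological space.
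The unknown is the derivative of the solution,
regarded as one function of the elapsed time and the initial condition.
A single contraction in the supremum metric yields the local solutions together with their joint continuity,
and a finite composition carries this continuity to the whole domain of the solution process.
We also show that the hypothesis of the theorem on the equations $\dot{x} = v$ needs to be checked only for $v = 0$.
\end{abstract}

\tableofcontents

\section{Introduction}

In a delay differential equation (DDE), the rate of change of the unknown is determined by its past as well as its present.
To view such an equation as a dynamical system, one takes the past as the state.
Fix a Banach space $E$, an interval $I$ with $0 \in I \subset (-\infty, 0]$,
and a linear topological space $H$ of maps from $I$ to $E$.
With $I_tx(\theta) := x(t + \theta)$ for $\theta \in I$,
a map $F \colon \R \times H \supset \dom(F) \to E$ defines the initial value problem (IVP)
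\begin{equation}\label{eq:IVP}
	\dot{x}(t) = F(t, I_tx) \quad (t \ge \sigma), \qquad I_\sigma x = \psi, \tag{$*$}
\end{equation}
where $(\sigma, \psi) \in \dom(F)$.

The classical theory for $H = C([-r, 0], \R^d)$ is presented in Hale \& Verduyn Lunel~\cite{HL}.
Infinite delay led to the axiomatic history spaces of Hale \& Kato~\cite{HK} and Kappel \& Schappacher~\cite{KS}.
State-dependent delay led to spaces of more regular histories
(see Walther~\cite{W}, Frohberg \& Waurick~\cite{FW}, and Aigner \& Waurick~\cite{AW}).
Nishiguchi~\cite{N17, N18} developed a framework for both situations,
in which $H$ and $F$ are tested on prolongations of histories to the right.

The aim of this paper is to simplify the proof of the central result of \cite{N18}, stated next.
Here $S_v(t)\phi$ is the history at time $t$ of the solution of $\dot{x} = v$, $I_0x = \phi$.
All other terms are defined in Section~\ref{sec:notions}.

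\begin{Theorem}[{\cite[Theorem 3]{N18}}]\label{thm:A}
IVP~\eqref{eq:IVP} is maximally well-posed for $C^1$-solutions under the following assumptions:
\begin{enumerate}
\item[\emph{(i)}] $H$ is $C^1$-prolongable and regulated by $C^1$-prolongations.
\item[\emph{(ii)}] $F$ is continuous and uniformly locally Lipschitzian about $C^1$-prolongations.
\item[\emph{(iii)}] $\dom(F)$ is a uniform neighborhood by $C^1$-prolongations of each of its points.
\item[\emph{(iv)}] $\R_+ \times E \times H \ni (t, v, \phi) \mapsto S_v(t)\phi \in H$ is continuous.
\end{enumerate}
\end{Theorem}

The space $H$ is not assumed to be metrizable, complete or Hausdorff, and $\dom(F)$ is not assumed to be open.
The Lipschitz condition compares only prolongations of one and the same history,
so it gives no direct Gronwall estimate between solutions with different initial histories.

The proof in \cite{N18}, which is the only one known to us, has four stages.
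First, a contraction on a normalized space of prolongations solves a single IVP (Section~5 there).
Second, the contraction is repeated with the initial condition as a parameter.
This requires a local bound for $F$, a uniform convergence result for $F$ near compact sets of histories,
and the uniform contraction theorem (Sections~3 and 6.1).
Third, the dependence on the parameter is converted into equi-continuity,
and then into joint continuity by results on uniform spaces (Appendix~C).
Fourth, a criterion of H\'ajek~\cite{Hajek} is proved by a supremum argument and applied (Appendix~A).

The present proof replaces the first three stages by one fixed point problem and shortens the fourth.

\medskip
\textbf{$\bullet$ Prescribed derivatives:}
If $u(s, \sigma, \psi)$ is continuous, then the history obtained by prolonging $\psi$ with derivative $u(\cdot, \sigma, \psi)$
is continuous in $(s, \sigma, \psi)$ (Lemma~\ref{lem:continuity}).
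This is the only place where the regulation of $H$ and assumption (iv) are used.

\medskip
\textbf{$\bullet$ One contraction:}
IVP~\eqref{eq:IVP} is a fixed point equation for $u$ in a complete space of continuous $E$-valued functions of $(s, \sigma, \psi)$
(Proposition~\ref{prop:local}).
The fixed point is jointly continuous because it belongs to this space.
Solutions with different initial conditions are never estimated against each other.

\medskip
\textbf{$\bullet$ One composition:}
Near any point of its domain, the time-$t$ map is the $n$-th iterate of the time-$t/n$ map, where $n$ is fixed
(Lemma~\ref{lem:global}).
This gives the openness of the domain and the continuity on it at the same time.

\medskip
The only theorems quoted in the proof are the Banach fixed point theorem and the fundamental theorem of calculus.
A separate observation removes the parameter $v$ from assumption (iv).
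It gives a $C^1$-counterpart of the necessary and sufficient condition in \cite{N17}.

\begin{Theorem}\label{thm:B}
If $H$ satisfies \emph{(i)}, then the following are equivalent:
\begin{enumerate}
\item[\emph{(a)}] For every $F$ satisfying \emph{(ii)} and \emph{(iii)},
IVP~\eqref{eq:IVP} is maximally well-posed for $C^1$-solutions.
\item[\emph{(b)}] $\R_+ \times H \ni (t, \phi) \mapsto S_0(t)\phi \in H$ is continuous.
\item[\emph{(c)}] Assumption \emph{(iv)} holds.
\end{enumerate}
\end{Theorem}

The individual devices have earlier sources.
Splitting a history into a solution of the trivial equation and a prolongation of the zero history is basic to \cite{N17, N18}.
Taking the derivative as the unknown is customary for neutral equations (cf.\ Driver~\cite{Driver} and Grimm~\cite{Grimm}).
For ordinary differential equations, Arnold~\cite{Arnold} contracts on a space of functions of time and initial value.
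Composing short-time maps is a familiar argument for flows of vector fields (cf.\ Milnor~\cite[Lemma 2.4]{Milnor}).
Our contribution is the reduction of Theorem~\ref{thm:A} to these devices through Lemma~\ref{lem:continuity},
and the implication (b) $\Rightarrow$ (c) of Theorem~\ref{thm:B}.

Section~\ref{sec:notions} contains the definitions, and
Sections~\ref{sec:prolongations}--\ref{sec:continuity} contain the whole proof of Theorem~\ref{thm:A}.
Section~\ref{sec:further}, which is not needed for that proof,
establishes Theorem~\ref{thm:B} and recovers Theorems~2 and 4 of \cite{N18}.

\subsubsection*{Notation}

We write $\R_+ = [0, \infty)$, $\|\cdot\|$ for the norm of $E$, and $\zero$ for the zero history.
For an interval $J$, let $\|f\|_{C(J)} = \sup_{t \in J} \|f(t)\|$ and $\|f\|_{C^1(J)} = \|f\|_{C(J)} + \|f'\|_{C(J)}$.
Derivatives at end points are one-sided.
The set $\varOmega := \dom(F)$ carries the subspace topology of $\R \times H$,
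and points of $\R \times H$ are written $p = (\sigma, \psi)$ and $p_0 = (\sigma_0, \psi_0)$.

\section{Formulation and notions}\label{sec:notions}

The notions in this section are those of \cite[Section 2 and Appendix A]{N18}.

\subsection{Maximal well-posedness}

Let $J$ be a non-degenerate interval with minimum $\sigma$.
A \textit{$C^1$-solution} of $\eqref{eq:IVP}_p$ on $J$ is a map $x \colon J + I \to E$ such that
$I_\sigma x = \psi$, the restriction $x|_J$ is of class $C^1$, and
$(t, I_tx) \in \varOmega$ and $(x|_J)'(t) = F(t, I_tx)$ for all $t \in J$.
It is \textit{maximal} if no other $C^1$-solution extends it.

A \textit{maximal semiflow} in a topological space $X$ is a map $\varPhi$ into $X$
whose domain is $\{(t, p) : p \in X,\ 0 \le t < T(p)\}$ for some $T \colon X \to (0, \infty]$,
such that $\varPhi(0, p) = p$ and
\begin{equation}\label{eq:law}
	\varPhi(t_1 + t_2, p) = \varPhi(t_2, \varPhi(t_1, p)).
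\end{equation}
Here the left side is required to be defined whenever the right side is.

\begin{definition}
IVP~\eqref{eq:IVP} is \textit{maximally well-posed for $C^1$-solutions} if the following hold.
For each $p \in \varOmega$, there is a unique maximal $C^1$-solution $x_p$,
and its interval has the form $[\sigma, \sigma + T_F(p))$.
Moreover,
\[
	\varPhi_F(s, p) := (\sigma + s, I_{\sigma + s}x_p) \qquad (0 \le s < T_F(p))
\]
is a maximal semiflow in $\varOmega$, its domain is open in $\R_+ \times \varOmega$, and it is continuous.
The second component of $\varPhi_F$ is called the \textit{solution process}.
\end{definition}

\subsection{Prolongations and rectangles}

Let $J = [0, \tau]$ or $J = \R_+$.
A map $\gamma \colon J + I \to E$ is a \textit{$C^1$-prolongation} of $\psi$
if $I_0\gamma = \psi$ and $\gamma|_J$ is of class $C^1$.
These are exactly the maps $\psi^{\wedge u}$ with $u \in C(J, E)$, where
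\[
	\psi^{\wedge u}(s) :=
	\begin{cases}
		\psi(s), & s \in I, \\
		\psi(0) + \int_0^s u(r) \, \mathrm{d}r, & s \in J.
	\end{cases}
\]
Note that $\psi^{\wedge u}$ is linear in $(\psi, u)$.
Identifying $v \in E$ with a constant function, we have $S_v(t)\psi = I_t[\psi^{\wedge v}]$.

For $T, \delta > 0$ and $v \in E$, the \textit{rectangle} $\varLambda^1_p(T, \delta, v)$ consists of $p$ and all pairs
$(\sigma + \tau, I_\tau\gamma)$, where $0 < \tau \le T$ and
$\gamma \colon [0, \tau] + I \to E$ is a $C^1$-prolongation of $\psi$ with
\[
	\gamma'(0) = v, \qquad \|\gamma - \psi^{\wedge v}\|_{C^1[0, \tau]} \le \delta.
\]
Rectangles increase with $T$ and $\delta$.

\begin{definition}\label{dfn:H}
$H$ is \textit{$C^1$-prolongable} if $t \mapsto I_t\gamma$ is a continuous map from $\R_+$ into $H$
for every $C^1$-prolongation $\gamma \colon \R_+ + I \to E$ of every $\psi \in H$.
It is \textit{regulated by $C^1$-prolongations} if, given $T > 0$ and a neighborhood $N$ of $\zero$,
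some $\delta > 0$ satisfies $\varLambda^1_{(0, \zero)}(T, \delta, 0) \subset [0, T] \times N$.
\end{definition}

Prolongability also applies to prolongations on $[0, \tau]$, since their derivatives can be extended by a constant.

\subsection{Conditions on the history functional}

\begin{definition}\label{dfn:F}
$\varOmega$ is a \textit{uniform neighborhood by $C^1$-prolongations} of $p_0 \in \varOmega$
if each $v_0 \in E$ admits $T, \delta > 0$ and neighborhoods $W$ of $p_0$ in $\varOmega$ and $V$ of $v_0$ in $E$ such that
\[
	\varLambda^1_p(T, \delta, v) \subset \varOmega \qquad (p \in W,\ v \in V).
\]
$F$ is \textit{uniformly locally Lipschitzian about $C^1$-prolongations}
if each $p_0 \in \varOmega$ admits $T, \delta, L > 0$ and a neighborhood $W$ in $\varOmega$ such that
\begin{equation}\label{eq:Lip}
	\|F(t, \phi_1) - F(t, \phi_2)\| \le L \|\phi_1 - \phi_2\|_{C(I)} \tag{Lip}
\end{equation}
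whenever $p \in W$ and $(t, \phi_1), (t, \phi_2) \in \varLambda^1_p(T, \delta, F(p)) \cap \varOmega$.
\end{definition}

\section{Prolongations with prescribed derivatives}\label{sec:prolongations}

Throughout Sections~\ref{sec:prolongations}--\ref{sec:continuity}, we assume (i)--(iv), except in
Lemmas~\ref{lem:maximal} and \ref{lem:global}, which use only their stated hypotheses.
For $u \in C([0, \tau], E)$ and $0 \le s \le \tau$, put
\[
	G(s, p, u) := \bigl( \sigma + s, I_s[\psi^{\wedge u}] \bigr) \in \R \times H.
\]
This depends only on $u|_{[0, s]}$, and $G(0, p, u) = p$.
The $C^1$-solutions of $\eqref{eq:IVP}_p$ on $[\sigma, \sigma + \tau]$ are exactly the maps $\psi^{\wedge u}(\cdot - \sigma)$
for which $u \in C([0, \tau], E)$ satisfies
\begin{equation}\label{eq:fixed}
	u(s) = F(G(s, p, u)) \qquad (0 \le s \le \tau).
\end{equation}
For a function $u$ on $[0, T] \times W$, we write $u_p := u(\cdot, p)$.

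\begin{lemma}\label{lem:continuity}
Let $W \subset \R \times H$.
If $u \colon [0, T] \times W \to E$ is continuous, then so is $(s, p) \mapsto G(s, p, u_p)$.
\end{lemma}

\begin{proof}
Fix $(s_0, p_0)$, and put $v_p := u_p(0) - u_{p_0}(0)$ and $w_p := u_p - u_{p_0} - v_p$.
By linearity,
\[
	I_s[\psi^{\wedge u_p}]
	= I_s[\psi_0^{\wedge u_{p_0}}] + S_{v_p}(s)(\psi - \psi_0) + I_s[\zero^{\wedge w_p}].
\]
Let $(s, p) \to (s_0, p_0)$.
The first term tends to $I_{s_0}[\psi_0^{\wedge u_{p_0}}]$ by prolongability.
The second tends to $S_0(s_0)\zero = \zero$ by (iv).
For the third, $w_p(0) = 0$, and $w_p \to 0$ uniformly because $[0, T]$ is compact.
Thus $\|\zero^{\wedge w_p}\|_{C^1[0, T]} \to 0$, and the third term tends to $\zero$ by regulation.
\end{proof}

The next lemma expresses (ii) and (iii) in terms of derivatives.

\begin{lemma}\label{lem:Lip}
Each $p_0 \in \varOmega$ admits an open neighborhood $W$ in $\varOmega$ and $T, \delta, L > 0$ with the following property.
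Let $p \in W$ and $0 \le s \le T$, and let $u, w \in C([0, s], E)$ start at $F(p)$ and stay within distance $\delta$ of $F(p)$.
Then $G(s, p, u), G(s, p, w) \in \varOmega$, and
\begin{equation}\label{eq:estimate}
	\|F(G(s, p, u)) - F(G(s, p, w))\| \le LT \|u - w\|_{C[0, s]}.
\end{equation}
The property persists when $W$ and $T$ are made smaller.
\end{lemma}

\begin{proof}
Use Definition~\ref{dfn:F} with $v_0 = F(p_0)$.
Since $F(p) \in V$ for $p$ near $p_0$, we can choose $W$, $T \le 1$, $\delta$ and $L$ so that, for all $p \in W$,
the rectangle $\varLambda^1_p(T, 2\delta, F(p))$ lies in $\varOmega$ and \eqref{eq:Lip} holds on it.
This rectangle contains $G(s, p, u)$, because $\|\psi^{\wedge u} - \psi^{\wedge F(p)}\|_{C^1[0, s]} \le s\delta + \delta \le 2\delta$.
It contains $G(s, p, w)$ for the same reason.
The two histories differ by at most $s\|u - w\|_{C[0, s]}$ at each point of $I$, so \eqref{eq:Lip} gives \eqref{eq:estimate}.
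\end{proof}

\section{Existence and uniqueness}\label{sec:existence}

\subsection{Local solutions}

\begin{proposition}\label{prop:local}
Each $p_0 \in \varOmega$ admits an open neighborhood $W$ in $\varOmega$, a number $T > 0$,
and a continuous map $u \colon [0, T] \times W \to E$ such that,
for all $p \in W$ and $0 < \tau \le T$, the restriction $u_p|_{[0, \tau]}$ is the unique continuous solution of \eqref{eq:fixed}.
\end{proposition}

\begin{proof}
\textbf{Step 1. Choice of the space.}
Take $W, T, \delta, L$ from Lemma~\ref{lem:Lip}, and let $u^0(s, p) := F(p)$.
By Lemma~\ref{lem:continuity}, the function $F(G(s, p, u^0_p)) - F(p)$ is continuous on $[0, T] \times W$.
It vanishes at $(0, p_0)$.
Hence we can shrink $W$ and $T$ so that
\begin{equation}\label{eq:small}
	LT \le 1/2, \qquad \|F(G(s, p, u^0_p)) - F(p)\| < \delta/2 \quad \text{on $[0, T] \times W$}.
\end{equation}
Let $\mathcal{U}$ be the set of continuous maps $u \colon [0, T] \times W \to E$ with
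\[
	u(0, p) = F(p), \qquad \|u(s, p) - F(p)\| \le \delta
\]
for all $s$ and $p$.
It contains $u^0$, and it is complete for the metric $\rho(u, w) := \sup_{s, p} \|u(s, p) - w(s, p)\|$.

\textbf{Step 2. Contraction.}
For $u \in \mathcal{U}$, put
\[
	(\mathcal{T}u)(s, p) := F(G(s, p, u_p)).
\]
This map is defined by Lemma~\ref{lem:Lip}, is continuous by Lemma~\ref{lem:continuity}, and equals $F(p)$ at $s = 0$.
By \eqref{eq:estimate} and \eqref{eq:small}, we have $\rho(\mathcal{T}u, \mathcal{T}w) \le \rho(u, w)/2$, and therefore
\begin{equation}\label{eq:strict}
	\|(\mathcal{T}u)(s, p) - F(p)\|
	\le \tfrac{1}{2}\rho(u, u^0) + \|(\mathcal{T}u^0)(s, p) - F(p)\|
	< \delta.
\end{equation}
So $\mathcal{T}$ is a contraction of $\mathcal{U}$.
Let $u$ be its fixed point.
Then each $u_p$ solves \eqref{eq:fixed} on $[0, T]$.

\textbf{Step 3. Uniqueness.}
Let $w \in C([0, \tau], E)$ solve \eqref{eq:fixed} for some $p \in W$, so that $w(0) = F(p)$.
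Let $a \in (0, \tau]$ be the largest number with $\|w - F(p)\|_{C[0, a]} \le \delta$.
By \eqref{eq:estimate}, $\|u_p - w\|_{C[0, a]} \le \frac{1}{2}\|u_p - w\|_{C[0, a]}$, so $w = u_p$ on $[0, a]$.
Now \eqref{eq:strict} gives $\|w(a) - F(p)\| < \delta$, which forces $a = \tau$.
\end{proof}

\subsection{Maximal solutions}

The passage to maximal solutions is the usual one (cf.\ \cite[Appendix B]{N18}).

\begin{lemma}\label{lem:maximal}
Suppose that, for each $p \in \varOmega$, the problem $\eqref{eq:IVP}_p$ has a $C^1$-solution,
and any two of its $C^1$-solutions agree on some interval $[\sigma, \sigma + \ep]$ with $\ep > 0$.
Then $\eqref{eq:IVP}_p$ has a unique maximal $C^1$-solution, whose interval is open on the right,
and $\varPhi_F$ is a maximal semiflow in $\varOmega$.
\end{lemma}

\begin{proof}
Suppose that two $C^1$-solutions of $\eqref{eq:IVP}_p$ differ somewhere, and let $a$ be the infimum of the times at which they do.
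Being continuous $E$-valued maps from time $\sigma$ on, they agree up to and including time $a$.
So they have the same history at $a$ and differ at times arbitrarily soon after $a$, contrary to the hypothesis.
Hence the union of all $C^1$-solutions is the unique maximal one.

Let $x$ be a $C^1$-solution on $[\sigma, b]$, and let $y$ be a $C^1$-solution starting from $q := (b, I_bx)$.
They agree on $b + I$, and both have the one-sided derivative $F(q)$ at $b$.
Thus they join to form a $C^1$-solution.
This gives \eqref{eq:law}.
With local existence, it also shows that the interval of a maximal solution has no largest element.
\end{proof}

\section{Continuity of solution processes}\label{sec:continuity}

The following criterion is due to H\'ajek~\cite{Hajek}; see also \cite[Appendix A]{N18}.
We prove it by iteration.

\begin{lemma}\label{lem:global}
Let $\varPhi$ be a maximal semiflow in a topological space $X$ whose orbits $\varPhi(\cdot, p)$ are continuous.
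Suppose that each point has an open neighborhood $W$ such that $\varPhi$ is defined and continuous on $[0, T] \times W$ for some $T > 0$.
Then $\dom(\varPhi)$ is open in $\R_+ \times X$, and $\varPhi$ is continuous.
\end{lemma}

\begin{proof}
Fix $(t_0, p_0) \in \dom(\varPhi)$.
Cover the compact set $\varPhi([0, t_0], p_0)$ by finitely many of the sets $W$.
Let $V$ be their union and $\ep$ the least of their times $T$.
Choose an integer $n > t_0/\ep$.
The map
\[
	R(t, p) := (t, \varPhi(t/n, p))
\]
is continuous from the open subset $[0, n\ep) \times V$ of $\R_+ \times X$ into $\R_+ \times X$.
Therefore its iterate $R^n$ is continuous and has an open domain.
By \eqref{eq:law}, $R^k(t, p) = (t, \varPhi(kt/n, p))$ wherever $R^k$ is defined.
Since the orbit of $p_0$ stays in $V$ up to time $t_0$, the domain of $R^n$ contains $(t_0, p_0)$.
On this open set, $\varPhi$ is defined and is the second component of $R^n$.
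\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:A}}]
By Proposition~\ref{prop:local} and Lemma~\ref{lem:maximal},
maximal $C^1$-solutions exist and are unique, and $\varPhi_F$ is a maximal semiflow in $\varOmega$.
Its orbits are continuous by prolongability.
For $W, T, u$ as in Proposition~\ref{prop:local}, we have $\varPhi_F(s, p) = G(s, p, u_p)$ on $[0, T] \times W$,
and this is continuous by Lemma~\ref{lem:continuity}.
Lemma~\ref{lem:global} now gives the conclusion.
\end{proof}

\section{Further consequences}\label{sec:further}

\subsection{Removal of the parameter}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:B}}]
The implication (c) $\Rightarrow$ (a) is Theorem~\ref{thm:A}.
For (a) $\Rightarrow$ (b), take $F = 0$ on $\R \times H$, whose solution process is $S_0(s)\psi$.

Assume (b).
Let $b(s)$ be $0$ for $s \le 0$, $s^2/2$ for $0 \le s \le 1$, and $s - 1/2$ for $s \ge 1$.
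For $v \in E$, the map $b(\cdot)v$ is a $C^1$-prolongation of $\zero$ with derivative $0$ at $0$.
Put $B(t, v) := I_t[b(\cdot)v]$.
In the decomposition $B(t, v) = B(t, v_0) + B(t, v - v_0)$, the first term is continuous in $t$ by prolongability.
By regulation, the second tends to $\zero$ as $v \to v_0$, uniformly for bounded $t$.
So $B \colon \R_+ \times E \to H$ is continuous.
Since $b' = 1$ on $[1, \infty)$, we have $B(t + 1, v) = S_v(t)B(1, v)$.
By linearity in $(v, \phi)$,
\[
	S_v(t)\phi = B(t + 1, v) + S_0(t)\bigl( \phi - B(1, v) \bigr),
\]
and the right side is continuous in $(t, v, \phi)$.
This is (c).
\end{proof}

\subsection{Hypotheses at a single point}

Taking $W = \{p_0\}$ and $V = \{v_0\}$ in Definition~\ref{dfn:F} defines
a \textit{neighborhood by $C^1$-prolongations} of $p_0$ and the property of being
\textit{locally Lipschitzian about $C^1$-prolongations} at $p_0$.

\begin{theorem}[{cf.\ \cite[Theorem 2]{N18}}]\label{thm:point}
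Let $H$ be $C^1$-prolongable, and let $F$ be continuous and locally Lipschitzian about $C^1$-prolongations at $p_0 \in \varOmega$.
If $\varOmega$ is a neighborhood by $C^1$-prolongations of $p_0$, then for all sufficiently small $\tau > 0$,
the problem $\eqref{eq:IVP}_{p_0}$ has exactly one $C^1$-solution on $[\sigma_0, \sigma_0 + \tau]$.
\end{theorem}

\begin{proof}
For $W = \{p_0\}$, Lemma~\ref{lem:continuity} reduces to prolongability,
and the proof of Lemma~\ref{lem:Lip} uses only the pointwise hypotheses.
So the proof of Proposition~\ref{prop:local} applies with this $W$.
\end{proof}

\subsection{Finite dimension without a uniform Lipschitz condition}

Let $\varLambda_p(T, \delta)$ be the set of pairs $(\sigma + \tau, I_\tau\gamma)$,
where $0 \le \tau \le T$, $I_0\gamma = \psi$, $\gamma$ is continuous on $[0, \tau]$, and $\|\gamma - \psi(0)\|_{C[0, \tau]} \le \delta$.
When ``$C^1$-'' is omitted from one of the terms defined above,
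the definition is to be read with continuous prolongations and these rectangles, and without $v$, $v_0$ and $V$.

\begin{theorem}[{\cite[Theorem 4]{N18}}]
Let $E = \R^d$.
Let $H$ be prolongable and regulated by prolongations, and let $(t, \phi) \mapsto S_0(t)\phi$ be continuous.
Let $F$ be continuous.
Suppose that, for each $p_0 \in \varOmega$, the set $\varOmega$ is a uniform neighborhood by prolongations of $p_0$,
and $F$ is locally Lipschitzian about prolongations at $p_0$.
Then IVP~\eqref{eq:IVP} is maximally well-posed.
\end{theorem}

\begin{proof}
Every differentiable solution is a $C^1$-solution, by prolongability and the continuity of $F$.
We have $\varLambda^1_p(T, \delta/2, v) \subset \varLambda_p(T, \delta)$ when $T\|v\| \le \delta/2$.
So Theorem~\ref{thm:point} applies at every point, and Lemma~\ref{lem:maximal} gives a maximal semiflow $\varPhi_F$.
Its orbits are continuous, and it remains to check the local hypothesis of Lemma~\ref{lem:global} at a given $p_0$.

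Let $Y := \{y \in C([0, 1], E) : y(0) = 0\}$ with the supremum norm.
We extend functions by $0$ on $I$, and by a constant to the right when they are given on a shorter compact interval.
The map
\[
	G^0(s, p, y) := (\sigma + s, S_0(s)\psi + I_sy)
\]
is continuous on $[0, 1] \times (\R \times H) \times Y$;
to see this, write $I_sy = I_sy_0 + I_s(y - y_0)$ and use prolongability and regulation.
Since $G^0(0, p_0, 0) = p_0$, the hypotheses provide an open neighborhood $W$ of $p_0$ in $\varOmega$
and $T, \delta, M > 0$ such that $T \le 1$, $MT < \delta$, and
\[
	G^0(s, p, y) \in \varOmega, \quad \|F(G^0(s, p, y))\| \le M
	\qquad (s \le T,\ p \in W,\ \|y\|_{C[0, 1]} \le \delta).
\]

For $p \in W$, the function $y_p(s) := x_p(\sigma + s) - \psi(0)$ solves
\begin{equation}\label{eq:integral}
	y(s) = \int_0^s F(G^0(r, p, y)) \, \mathrm{d}r.
\end{equation}
Because $MT < \delta$, its norm cannot reach $\delta$ on $[0, T] \cap [0, T_F(p))$, and it is $M$-Lipschitz there.
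If $T_F(p) \le T$, then $y_p$ extends continuously to $T_F(p)$.
The extension still solves \eqref{eq:integral}, contradicting maximality.
Hence $T < T_F(p)$, and $y_p|_{[0, T]}$ belongs to the set $K$ of $M$-Lipschitz maps $[0, T] \to E$ vanishing at $0$.
This set is compact by the Arzel\`a--Ascoli theorem.

The pairs $(p, y) \in W \times K$ that solve \eqref{eq:integral} on $[0, T]$ form a closed set,
since the integrand is jointly continuous and $[0, T]$ is compact.
By uniqueness, this set is the graph of $p \mapsto y_p|_{[0, T]}$.
A map into a compact space with a closed graph is continuous.
Thus $\varPhi_F(s, p) = G^0(s, p, y_p|_{[0, T]})$ is continuous on $[0, T] \times W$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW}
B. Aigner and M. Waurick,
\textit{A quick guide to ordinary state-dependent delay differential equations},
arXiv:2410.20613 (2024).

\bibitem{Arnold}
V. I. Arnold,
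``Ordinary Differential Equations,''
MIT Press, Cambridge, MA, 1973.

\bibitem{Driver}
R. D. Driver,
\textit{Existence and continuous dependence of solutions of a neutral functional-differential equation},
Arch. Rational Mech. Anal. \textbf{19} (1965), 149--166.

\bibitem{FW}
J. Frohberg and M. Waurick,
\textit{State-dependent delay differential equations on $H^1$},
arXiv:2308.04730 (2023).

\bibitem{Grimm}
L. J. Grimm,
\textit{Existence and continuous dependence for a class of nonlinear neutral-differential equations},
Proc. Amer. Math. Soc. \textbf{29} (1971), 467--473.

\bibitem{Hajek}
O. H\'ajek,
\textit{Local characterisation of local semi-dynamical systems},
Math. Systems Theory \textbf{2} (1968), 17--25.

\bibitem{HK}
J. K. Hale and J. Kato,
\textit{Phase space for retarded equations with infinite delay},
Funkcial. Ekvac. \textbf{21} (1978), 11--41.

\bibitem{HL}
J. K. Hale and S. M. Verduyn Lunel,
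``Introduction to Functional Differential Equations,''
Springer-Verlag, New York, 1993.

\bibitem{KS}
F. Kappel and W. Schappacher,
\textit{Some considerations to the fundamental theory of infinite delay equations},
J. Differential Equations \textbf{37} (1980), 141--183.

\bibitem{Milnor}
J. Milnor,
``Morse Theory,''
Princeton University Press, Princeton, NJ, 1963.

\bibitem{N17}
J. Nishiguchi,
\textit{A necessary and sufficient condition for well-posedness of initial value problems of retarded functional differential equations},
J. Differential Equations \textbf{263} (2017), 3491--3532.

\bibitem{N18}
J. Nishiguchi,
\textit{Theory of well-posedness for delay differential equations via prolongations and $C^1$-prolongations: its application to state-dependent delay},
arXiv:1810.05890 (2018).

\bibitem{W}
H.-O. Walther,
\textit{The solution manifold and $C^1$-smoothness for differential equations with state-dependent delay},
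J. Differential Equations \textbf{195} (2003), 46--65.

\end{thebibliography}
\end{document}
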